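\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\URep}{URep}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hH}{\widehat H}
\newcommand{\slot}{\,{\bullet}\,}
\newcommand{\1}{_{(1)}}
\newcommand{\2}{_{(2)}}
\newcommand{\3}{_{(3)}}
\newcommand{\4}{_{(4)}}

\begin{document}

\title[Modular categories from quantum groupoids]
{Unitary Modular Categories from Quantum Groupoids: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

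\begin{abstract}
We give a short proof of the theorem of Nikshych, Turaev and Vainerman that the
unitary representations of the Drinfeld double of a connected $C^*$-quantum
groupoid form a unitary modular category. The non-degeneracy of the braiding is
obtained by applying one linear projection to one leg of the $R$-matrix.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Modular categories are the algebraic input for the invariants of $3$-manifolds
constructed in \cite{RT}, \cite{T}. P.~Etingof and S.~Gelaki \cite{EG} obtained
such categories from the doubles of semisimple Hopf algebras. D.~Nikshych,
V.~Turaev and L.~Vainerman extended this to quantum groupoids (weak Hopf
algebras). Their main theorem (\cite{NTV}, 9.8) says that for every connected
$C^*$-quantum groupoid $H$ the unitary representations of the double $D(H)$ form
a unitary modular category.

The proof in \cite{NTV} rests on the Drinfeld map
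$\phi\mapsto(\phi\otimes\id)(\R_{21}\R)$. One finds its range by constructing
explicit preimages, shows that it takes twisted characters bijectively to central
elements, and compares its matrix with the $S$-matrix. A second route is to
identify $D(H)$-modules with objects of the center of the category of $H$-modules
\cite{B}, \cite{CWY}, and to use the modularity of the center. The latter was
proved with tube algebras by M.~Izumi \cite{I} and M.~M\"uger \cite{M2}, with
module categories in (\cite{EGNO}, 8.6, 8.20), and by computing a coend in
\cite{BV}.

Here we prove the theorem (Theorem~\ref{main}) without the Drinfeld map and
without any theory of the center. The idea is as follows. Since $H$ is connected,
its trivial module corresponds to a single matrix block $pH$ of $H$. The
functionals on this block form a free module of rank one over the algebra along
which $\hH$ and $H$ are glued in $D(H)$. This gives a linear projection
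$E:D(H)\to H$ (Lemma~\ref{projection}). If a representation $\pi$ has trivial
double braiding with all representations, then
$(\pi\otimes\id)\R_{21}=(\pi\otimes\id)\R^*$, and applying $E$ to the second
factor gives at once
$$
\pi(D(H))=\pi(pH).
$$
A matrix algebra has only one simple module, so $\pi$ is a multiple of the unit
object (Proposition~\ref{transparent}).

We are not aware of an earlier occurrence of this argument, which makes up
Section~4. For Hopf algebras it is immediate and we claim no novelty; in that case
the relation between such representations and the Drinfeld map is discussed in
\cite{N}. The other steps are known, and we include their short proofs so that the
whole argument can be seen. The double and its $R$-matrix go back to G.~B\"ohm and
K.~Szlach\'anyi \cite{BSz1}, and the idea of getting its $C^*$-structure from the
dual is taken from (\cite{NTV}, 9.3). The twist is that of R.~Longo and J.~Roberts
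(\cite{LR}, 4.2; see also \cite{M1}, 2.4); it replaces all computations with
Drinfeld and ribbon elements. The final passage to the $S$-matrix is due to
K.-H.~Rehren \cite{R}, see also \cite{Br}.

We take as given the general facts listed in Section~2 and the definition of the
quantum groupoid $D(H)$, which the statement of the theorem presupposes.

\section{Quantum groupoids and their representations}

All algebras and modules are finite dimensional over $\CC$. We write
$\Delta(h)=h\1\otimes h\2$. For a functional $\phi$, the symbol $\phi(a\slot b)$
stands for the functional $x\mapsto\phi(axb)$.

\medskip
\textbf{Counital maps (\cite{BNSz}, Section 2).}
Let $(H,\Delta,\eps,S)$ be a quantum groupoid, i.e., a weak Hopf algebra in the
sense of \cite{BNSz}, and let $\hH$ be its dual. The counital maps are
\begin{equation}\label{counital}
\begin{aligned}
\eps_t(h)&=h\1S(h\2)=\eps(1\1h)1\2=S(1\1)\eps(1\2h),\\
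\eps_s(h)&=S(h\1)h\2=1\1\eps(h1\2)=\eps(h1\1)S(1\2).
\end{aligned}
\end{equation}
They project $H$ onto commuting unital subalgebras $H_t$ and $H_s$, and
$\Delta(1)\in H_s\otimes H_t$. The antipode is bijective and interchanges $H_t$
and $H_s$. One has
\begin{gather}
\eps(ab)=\eps(a1\1)\eps(1\2b)=\eps(a\,\eps_t(b)),\label{counit}\\
h\1S(h\2)\otimes h\3=S(1\1)\otimes 1\2h.\label{antipode}
\end{gather}
The form $\eps(zz')$ on $H_t$ is non-degenerate, because $z'=S(1\1)\eps(1\2z')$.

The \emph{trivial module} is $H_t$ with the action $h\cdot z=\eps_t(hz)$. One calls
$H$ \emph{connected} if $H_t\cap Z(H)=\CC$. This holds exactly when all
endomorphisms of the trivial module are scalars (\cite{BNSz}, Section 2.4).

\medskip
\textbf{$C^*$-structure (\cite{BNSz}, Section 4).}
A \emph{$C^*$-quantum groupoid} is a quantum groupoid which is a $C^*$-algebra and
whose comultiplication preserves $*$. In this case $(S\circ *)^2=\id$,
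$\eps(h^*)=\overline{\eps(h)}$, and $H_t$, $H_s$ are $*$-subalgebras. The dual
$\hH$ is again a $C^*$-quantum groupoid, with $\phi^*(h)=\overline{\phi(S(h)^*)}$.

\medskip
\textbf{Unitary representations (\cite{BSz2}, Section 3).}
The $*$-representations of a $C^*$-quantum groupoid $H$ form a $C^*$-tensor
category with duals, denoted $\URep(H)$. Its product is
$V\otimes W=\Delta(1)(V\otimes_\CC W)$, its unit object $\mathbf 1$ is the trivial
module, and $f^*$ is the Hilbert space adjoint of a morphism $f$.

In any $C^*$-tensor category with duals and simple unit one can choose the duality
$b_V:\mathbf 1\to V\otimes V^\vee$, $d_V:V^\vee\otimes V\to\mathbf 1$ so that
$b_V,d_V,d_V^*,b_V^*$ form a spherical pivotal structure. These are the
\emph{standard solutions} of \cite{LR}, see also (\cite{NT}, 2.2). The trace
$$
\tr(f)=b_V^*(f\otimes\id)b_V=d_V(\id\otimes f)d_V^*,\qquad f\in\End(V),
$$
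satisfies $\tr(f^*f)>0$ for $f\ne0$.

\medskip
\textbf{Curls (\cite{TV}, 3.3).}
In a pivotal category with a braiding $c$, let $\theta_V$ and $\theta'_V$ be the
right and left partial traces of $c_{V,V}$. Isotopy of diagrams shows that they
are natural automorphisms, that
$\theta_{V\otimes W}=c_{W,V}c_{V,W}(\theta_V\otimes\theta_W)$, that
$\theta'_{V^\vee}$ is the transpose of $\theta_V$, and that $(\theta'_V)^{-1}$ is
the right partial trace of $c_{V,V}^{-1}$.

\section{The Drinfeld double of a $C^*$-quantum groupoid}

From now on $H$ is a $C^*$-quantum groupoid. The algebra $B=H_t\otimes H_s$ acts
on $H$ from the left and on $\hH$ from the right:
$$
(z\otimes y)\cdot h=zyh,\qquad \phi\cdot(z\otimes y)=\phi(z\slot S(y)).
$$

\begin{definition}[\cite{BSz1}, \cite{B}; conventions of \cite{NTV}]
The \emph{Drinfeld double} $D=D(H)$ is the following quantum groupoid. As a vector
space,
$$
D=\hH\otimes_BH.
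$$
The class of $\phi\otimes h$ is the product $[\phi][h]$, where
$\phi\mapsto[\phi]$ and $h\mapsto[h]$ are unital algebra homomorphisms from
$\hH^{op}$ and $H$ to $D$, and
\begin{gather}
[h][\phi]=[\phi(S(h\1)\slot h\3)]\,[h\2],\label{commutation}\\
\Delta([\phi][h])=[\phi\1][h\1]\otimes[\phi\2][h\2],\qquad
S([\phi][h])=[S(h)][\phi\circ S^{-1}].\label{coproduct}
\end{gather}
\end{definition}

In \cite{NTV} the functionals $\phi(z\slot)$ and $\phi(\slot S(y))$ appear as the
products $\eps(z\slot)\phi$ and $\eps(\slot y)\phi$ in $\hH$. In particular,
\begin{equation}\label{gluing}
[z]=[\eps(z\slot)],\qquad [y]=[\eps(\slot y)],\qquad z\in H_t,\ y\in H_s.
\end{equation}
By (\ref{counit}) and (\ref{gluing}),
$[\eps\1]\otimes[\eps\2]=[1\1]\otimes[1\2]$. Hence both homomorphisms into $D$
commute with the comultiplication.

Let $\{f_i\}$ and $\{\xi^i\}$ be dual bases of $H$ and $\hH$. The element
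$$
\R=\sum_i\,[\xi^i]\otimes[f_i]
$$
does not depend on their choice.

\begin{proposition}\label{star}
$D$ is a $C^*$-quantum groupoid, and $\R^*=\sum_i[\xi^i]\otimes[S^{-1}(f_i)]$.
\end{proposition}

\begin{proof}
Define antilinear multiplicative involutions of $H$ and $\hH$ by $\tau h=S(h)^*$
and $(\tau\phi)(a)=\overline{\phi(a^*)}$. Then $S(\tau h)=h^*$ and
$\Delta(\tau h)=\tau h\2\otimes\tau h\1$. The rule
$\tau(\phi(a\slot b))=(\tau\phi)(b^*\slot a^*)$ gives
\begin{align*}
\tau\big(\phi(z\slot S(y))\big)&=(\tau\phi)(\tau y\slot S(\tau z)),\\
\tau\big(\phi(S(a)\slot b)\big)&=(\tau\phi)(S(\tau b)\slot\tau a).
\end{align*}
By the first formula, $\tau([\phi][h])=[\tau\phi][\tau h]$ is well defined on $D$.
By the second, it respects (\ref{commutation}), so it is multiplicative.

By (\ref{coproduct}), the dual $\widehat D$ is a subalgebra of the $C^*$-algebra
$H\otimes\hH$, possibly with a different unit. The involution of $H\otimes\hH$ is
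$X\mapsto\overline{X\circ(\tau\otimes\tau)}$. It preserves $\widehat D$ since
$\tau$ is well defined on $D$, and it commutes with the comultiplication of
$\widehat D$ since $\tau$ is multiplicative. Thus $\widehat D$ is a $C^*$-quantum
groupoid. Hence so is its dual $D$, with $x^*=S(\tau x)$.

In particular, $\R^*=\sum_i[\tau\xi^i\circ S^{-1}]\otimes[f_i^*]$. This is the
stated formula, because $\{f_i^*\}$ and $\{\tau\xi^i\}$ are also dual bases.
\end{proof}

\begin{proposition}\label{braiding}
One has $\R^*\R=\Delta(1)$ and $\R\R^*=\Delta^{op}(1)$. The action of $\R$
followed by the flip is a unitary braiding $c$ in $\URep(D)$.
\end{proposition}

\begin{proof}
Identify $\hH^{op}\otimes H$ with the space of linear maps $H\to H$. The product
becomes $(FG)(a)=F(a\2)G(a\1)$, and $\R$, $\R^*$ are the images of $\id$, $S^{-1}$.
Applying $S^{-1}$ to (\ref{counital}), we get
$$
S^{-1}(a\2)a\1=\eps(a1\1)1\2,\qquad a\2S^{-1}(a\1)=\eps(1\2a)1\1 .
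$$
By (\ref{gluing}), the images of these two maps in $D\otimes D$ are $\Delta(1)$
and $\Delta^{op}(1)$. So $\R$ is a partial isometry between these projections, and
$c_{V,W}:V\otimes W\to W\otimes V$ is unitary.

Next, (\ref{commutation}), (\ref{antipode}) and $S(1\1)1\2=1$ give
\begin{align*}
[h\2][\phi(h\1\slot)]&=[\phi(h\1S(h\2)\slot h\4)][h\3]\\
&=[\phi(S(1\1)\slot h\2)][1\2h\1]=[\phi(\slot h\2)][h\1].
\end{align*}
Call this element $T(h,\phi)$. Its first and last expressions yield
\begin{align*}
\Delta^{op}([h])\R&=\sum_iT(h,\xi^i)\otimes[f_i]=\R\Delta([h]),\\
\R\Delta([\phi])&=\sum_i\,[\xi^i]\otimes T(f_i,\phi)=\Delta^{op}([\phi])\R,
\end{align*}
so $c_{V,W}$ is $D$-linear. It is clearly natural. The two braiding identities are
$(\Delta\otimes\id)\R=\R_{13}\R_{23}$ and $(\id\otimes\Delta)\R=\R_{13}\R_{12}$.
They restate that the coproduct and product of $\hH$ are dual to the product and
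coproduct of $H$.
\end{proof}

\section{Transparent modules over the double}

In this section $H$ is connected, so that the $H$-module $H_t$ is simple. Let
$p\in H$ be the corresponding minimal central projection. Then $(1-p)H$ acts on
$H_t$ by zero, and $pH\cong\End_\CC(H_t)$.

\begin{lemma}\label{projection}
There is a linear map $E:D\to H$ such that $E[h]=h$ for all $h\in H$, and
$E[\phi]=0$ for all $\phi\in\hH$ vanishing on $pH$.
\end{lemma}

\begin{proof}
Write $\hH=M\oplus N$, where $M$ is the annihilator of $(1-p)H$ and $N$ is the
annihilator of $pH$. Both are $B$-submodules, since $p$ is central. The space $M$
consists of the matrix coefficients of the simple module $H_t$. By (\ref{counit}),
$$
\eps(z\,a\,S(y))=\eps\big(z\,(a\cdot S(y))\big),\qquad z\in H_t,\ y\in H_s,\ a\in H.
$$
Here $y\mapsto S(y)$ identifies $H_s$ with $H_t$, and $z\mapsto\eps(z\slot)$
identifies $H_t$ with its dual space. Hence $z\otimes y\mapsto\eps(z\slot S(y))$
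is a bijection $B\to M$. In other words, $M$ is a free $B$-module with generator
$\eps$. Therefore
$$
D=(M\otimes_BH)\oplus(N\otimes_BH)\cong H\oplus(N\otimes_BH),
$$
and we let $E$ be the projection onto the first summand.
\end{proof}

\begin{corollary}\label{unit}
The unit object of $\URep(D)$ is simple.
\end{corollary}

\begin{proof}
The map $h\mapsto[h]$ is injective by Lemma~\ref{projection}. It commutes with
$\Delta$ and $S$, hence with $\eps_t$. Since the right leg of $\Delta(1)$ lies in
$[H_t]$, we get $D_t=[H_t]$ from (\ref{counital}). Thus $D_t$ is simple already as
an $H$-module.
\end{proof}

An object $V$ is called \emph{transparent} if $c_{W,V}c_{V,W}=\id$ for all $W$.

\begin{proposition}\label{transparent}
Every simple transparent object of $\URep(D)$ is isomorphic to $\mathbf 1$.
\end{proposition}

\begin{proof}
Let $V$ be such an object, and let $\pi$ be the representation of $D$ on the
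transparent module $V\oplus\mathbf 1$. Taking a faithful $W$, we get
$(\pi\otimes\id)(\R_{21}\R)=(\pi\otimes\id)\Delta(1)$. Multiplication by $\R^*$ on
the right gives $(\pi\otimes\id)\R_{21}=(\pi\otimes\id)\R^*$, that is,
$$
\sum_i\pi[f_i]\otimes[\xi^i]=\sum_i\pi[\xi^i]\otimes[S^{-1}(f_i)].
$$
Choose for $\{f_i\}$ the union of a basis of $pH$ and a basis of $(1-p)H$, and
apply $\id\otimes E$:
$$
\sum_{i:\,f_i\in pH}\pi[f_i]\otimes E[\xi^i]=\sum_i\pi[\xi^i]\otimes S^{-1}(f_i).
$$
The elements $S^{-1}(f_i)$ are linearly independent, so every $\pi[\xi^i]$ lies in
$\pi[pH]$. Since the products $[\xi^i][h]$ span $D$ and $pH$ is an ideal of $H$,
it follows that $\pi(D)=\pi[pH]$. This is a full matrix algebra, so its simple
modules $V$ and $\mathbf 1$ are isomorphic.
\end{proof}

\section{The unitary modular structure}

We use the definitions of (\cite{T}, II.1.4, II.5). A ribbon structure on a
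$C^*$-tensor category is \emph{unitary} if the braiding $c$ and the twist $\theta$
are unitary,
\begin{equation}\label{hermitian}
b_V^*=d_V\,c_{V,V^\vee}(\theta_V\otimes\id),\qquad
d_V^*=(\id\otimes\theta_V^{-1})\,c_{V^\vee,V}^{-1}\,b_V,
\end{equation}
and the quantum trace $\tr_q(f)=d_Vc_{V,V^\vee}(\theta_Vf\otimes\id)b_V$ satisfies
$\tr_q(ff^*)\ge0$ for all morphisms $f$.

Suppose that a ribbon category is semisimple and has, up to isomorphism, finitely
many simple objects $V_i$, $i\in I$, among them $V_0=\mathbf 1$. Such a category
is \emph{modular} if the matrix with entries
$$
s_{ij}=\tr_q(c_{V_j,V_i}c_{V_i,V_j})=s_{ji}
$$
is invertible. We write $V_i^\vee\cong V_{i^*}$.

In the next two lemmas $\mathcal V$ is a semisimple $C^*$-tensor category with
duals, a simple unit, finitely many simple objects, and a unitary braiding. We
equip it with the standard duality of Section~2.

\begin{lemma}[cf.\ \cite{LR}, \cite{M1}]\label{ribbon}
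The curl $\theta$ makes $\mathcal V$ a unitary ribbon category, and $\tr_q=\tr$.
\end{lemma}

\begin{proof}
For simple $V$, the curls $\theta_V$ and $\theta'_V$ are scalars with the same
trace $\tr(c_{V,V})$. By naturality $\theta=\theta'$, so $\theta$ is a twist
compatible with duality. The adjoint $\theta_V^*$ is the right partial trace of
$c_{V,V}^*=c_{V,V}^{-1}$, which is $\theta_V^{-1}$. Sliding a curl to the bottom
of a cup gives
$$
c_{V,V^\vee}^{-1}\,d_V^*=(\theta'_V\otimes\id)\,b_V,\qquad
c_{V^\vee,V}^{-1}\,b_V=(\id\otimes\theta_V)\,d_V^*.
$$
The adjoint of the first equality, together with the second, is
(\ref{hermitian}). Hence $\tr_q=\tr$, which is positive.
\end{proof}

\begin{lemma}[cf.\ \cite{R}, \cite{Br}]\label{invertible}
If $V_0$ is the only transparent object among the $V_i$, then $\mathcal V$ is
modular.
\end{lemma}

\begin{proof}
Put $q_i=\tr(\id_{V_i})>0$ and $m_{V,W}=c_{W,V}c_{V,W}$, and let $N_{jk}^l$ be the
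multiplicity of $V_l$ in $V_j\otimes V_k$. The partial trace of $m_{V_i,W}$ over
$W$ is a scalar $\chi_i(W)$, and $\chi_i(V_j)=s_{ij}/q_i$. In the identity
$$
m_{V_i,W\otimes W'}=(c_{W,V_i}\otimes\id)(\id\otimes m_{V_i,W'})(c_{V_i,W}\otimes\id)
$$
take the partial trace over $W'$ and then over $W$. This shows that $\chi_i$ is a
character of the Grothendieck ring. In this ring the element $\rho=\sum_jq_jV_j$
satisfies $V_k\rho=q_k\rho$, because $N_{kj}^l=N_{k^*l}^j$ and $q_{k^*}=q_k$.
Therefore
\begin{equation}\label{eigen}
(\chi_i(V_k)-q_k)\,\chi_i(\rho)=0.
\end{equation}

Let $i\ne0$. For some $k$ the unitary $m=m_{V_i,V_k}$ is not the identity, so
$$
0<\tr\big((\id-m)^*(\id-m)\big)=2q_iq_k-2\operatorname{Re}s_{ik}.
$$
Thus $\chi_i(V_k)\ne q_k$, and (\ref{eigen}) gives $\chi_i(\rho)=0$, i.e.,
$\sum_jq_js_{ij}=0$. Since $s$ is symmetric and $s_{i0}=q_i$, we obtain for all
$j,k\in I$
$$
\sum_is_{ji}s_{ik}=\sum_iq_i^2\,\chi_i(V_j\otimes V_k)
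=\sum_lN_{jk}^l\sum_iq_is_{il}=\delta_{k,j^*}\sum_iq_i^2 .
$$
So $s^2$ is a positive multiple of a permutation matrix.
\end{proof}

\begin{theorem}[\cite{NTV}, 9.8]\label{main}
For every connected $C^*$-quantum groupoid $H$, the category $\URep(D(H))$ is
unitary and modular.
\end{theorem}

\begin{proof}
By Proposition~\ref{star}, $\URep(D(H))$ is a semisimple $C^*$-tensor category
with duals and finitely many simple objects. It has a unitary braiding by
Proposition~\ref{braiding} and a simple unit by Corollary~\ref{unit}. Hence it is a
unitary ribbon category by Lemma~\ref{ribbon}. It is modular by
Proposition~\ref{transparent} and Lemma~\ref{invertible}.
\end{proof}

\begin{remark}
The involution and the braiding used above are those of \cite{NTV}. So are the
twist and the $S$-matrix, because a unitary ribbon structure leaves no freedom in
the twist (cf.\ \cite{G}). Indeed, for simple $V$ the number
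$d_Vc_{V,V^\vee}b_V$ does not depend on the choice of duality, and $\theta_V$ must
be the unique scalar of modulus one whose product with this number is positive.
\end{remark}

\end{document}
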